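\documentclass{amsart}
\usepackage{amssymb}
\newcommand\RR{\mathbb R}
\newcommand\Op{\operatorname{Op}}
\newcommand\op{\operatorname{op}}
\newcommand\WF{\operatorname{WF}_{\mathrm b}}
\newcommand\supp{\operatorname{supp}}
\newcommand\tr{\operatorname{tr}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\Tb{{}^{\mathrm b}T^*X}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\cV{\mathcal V}
\newcommand\ep{\varepsilon}
\newcommand\pa{\partial}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
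\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Corners and metrics of low regularity]{Propagation of singularities on manifolds with corners for metrics of low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Vasy's propagation theorem for the wave equation on manifolds with corners from smooth metrics to metrics of class $C^r$, for every $r>1$. For $H^1$ solutions with Dirichlet or Neumann conditions, $\WF^{1,s}(u)$ is a union of maximally extended generalized broken bicharacteristics whenever $s\le r-1$, and these curves obey the Melrose--Sj\"ostrand rule at diffractive points. The bound $r-1$ is optimal for every $r$. Beyond $C^{1,\alpha}$ only conormal regularity of the metric is needed, so the $C^\infty$ theorem also holds for a class of non-smooth metrics. We treat time dependent metrics as well, and prove a semiclassical version for $C^1$ metrics.
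\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a manifold with corners and let $X=M\times\RR_t$. For a smooth Riemannian metric on $M$, Vasy \cite{V} proved that the b-wave front set of a finite energy solution of the wave equation is a union of generalized broken bicharacteristics. Here we determine for which Sobolev orders this remains true when the metric has only $r>1$ derivatives.

We work with a $C^\infty$ manifold with corners $X$ of dimension $n$ and a Lorentzian metric $g$ of signature $(n-1,1)$. The boundary faces are assumed timelike: $g^{-1}$ is positive definite on their conormal bundles. The setting of \cite{V}, where $g=g_M-dt^2$, will be called the \emph{product case}. Each boundary hypersurface carries either the Dirichlet or the Neumann condition. Let $\cD_{\rm loc}$ consist of the functions in $H^1_{\rm loc}(X)$ that vanish on the Dirichlet hypersurfaces. For $u\in\cD_{\rm loc}$, $Pu$ is the functional
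\[
\langle Pu,v\rangle=\int_X g^{-1}(du,d\bar v)\,|dg|
\]
on compactly supported $v\in\cD_{\rm loc}$. Thus $Pu=0$ includes the boundary conditions.

Let $\cV_{\rm b}$ denote the smooth vector fields tangent to all boundary faces. We write $F\in C^r_{\rm b}$ if, for an integer $J>r$ and all $h\in(0,1]$, one has locally uniformly
\begin{equation}\label{eq:zyg}
F=F_h+O(h^r),\qquad V_1\cdots V_jF_h=O(h^{r-J})\quad(j\le J,\ V_i\in\cV_{\rm b}).
\end{equation}
With arbitrary smooth vector fields this would define the Zygmund class $C^r_*$, so $C^r\subset C^r_*\subset C^r_{\rm b}$. Put $C^\infty_{\rm b}=\bigcap_r C^r_{\rm b}$. Our hypothesis is
\begin{equation}\label{eq:hyp}
g\in C^{1,\alpha}\cap C^r_{\rm b},\qquad 0<\alpha\le1,\quad 1<r\le\infty.
\end{equation}
Every $C^r_*$ metric with $r>1$ satisfies it. So does, with $r=\infty$, a metric $g_0+x^{1+\alpha}g_1$, where $g_0,g_1$ are smooth and $x$ defines a boundary hypersurface.

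The wave front sets are those of \cite{V}, which do not involve the metric. Thus $q\in\Tb\setminus o$ lies outside $\WF^{1,s}(u)$ if $Au\in H^1$ for some b-pseudodifferential operator $A\in\Psi^s_{\rm b}(X)$ elliptic at $q$. Over the interior this says that $u$ is microlocally in $H^{s+1}$.

Let $p$ be the dual metric function, $\Sigma=p^{-1}(0)\setminus o$, and $\pi:T^*X\to\Tb$ the natural map. Put $\dot\Sigma=\pi(\Sigma)$ and $\hat\pi=\pi|_\Sigma$. We regard functions on $\Tb$ as functions on $T^*X$ through $\pi$. The map $\hat\pi$ is proper. A point of $\dot\Sigma$ is \emph{glancing}, $q\in\cG$, if its preimage is a single point, and \emph{hyperbolic}, $q\in\cH$, otherwise. In particular interior points of $\dot\Sigma$ belong to $\cG$. A glancing point over the interior of a hypersurface $x=0$ is \emph{diffractive}, $q\in\cG_d$, if $H_p^2x>0$ at its preimage. This makes sense for $g\in C^1$, since $H_p$ is then continuous and $H_px$ is $C^1$.

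\begin{Def}\label{def:gbb}
A generalized broken bicharacteristic is a continuous map $\gamma$ from an interval into $\dot\Sigma$ with the following properties.
\begin{enumerate}
\item[(i)] If $\gamma(t_0)\in\cG$, then $\gamma$ is differentiable at $t_0$ as a curve in $\Tb$, with velocity $\pi_*H_p(\hat\pi^{-1}\gamma(t_0))$.
\item[(ii)] If $\gamma(t_0)\in\cH$ lies over the interior of a face, then $\gamma(t)$ does not lie over that face for small $|t-t_0|>0$.
\item[(iii)] The conclusion of (ii) also holds if $\gamma(t_0)\in\cG_d$.
\end{enumerate}
\end{Def}

For smooth $g$ these are the curves of \cite{V}, see Remark~\ref{rem:MS}. In the product case our result reads as follows.

\begin{thm*}[See Theorems \ref{thm:main} and \ref{thm:sharp}]
Suppose that $g=g_M-dt^2$ satisfies \eqref{eq:hyp}, $u\in\cD_{\rm loc}$ and $Pu=0$. For every $s\le r-1$, including $s=\infty$ if $r=\infty$, the set $\WF^{1,s}(u)$ is contained in $\dot\Sigma$ and is a union of maximally extended generalized broken bicharacteristics.

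For each $r\in[1,\infty)$ there are a $C^r$ metric and a solution for which this conclusion fails for all $s>r-1$.
\end{thm*}

As in \cite{V}, the assertion is that each singular point lies on at least one singular curve. Theorem~\ref{thm:main} allows a source, solutions less regular than $H^1$, and general Lorentzian metrics. For the latter the range for $H^1$ solutions is $s<r-1$, and the endpoint can fail. For $r=1$ no Sobolev order is gained, but semiclassical concentration still propagates (Theorem~\ref{thm:C1}).

For smooth metrics and smooth boundaries the propagation theorem is due to Melrose and Sj\"ostrand \cite{MS}. Corners were treated by Lebeau \cite{L} in the analytic category and by Vasy \cite{V,V2} in the smooth one, and the strength of the diffracted wave is studied in \cite{MVW}. In the absence of a boundary, rough coefficients have been considered by Bony \cite{Bo}, H\"ormander \cite{H2}, Taylor \cite{T}, Smith \cite{Sm} and Rozendaal \cite{R}. The last of these papers obtains a gain of $r-1$ derivatives for every $r>1$, and \cite{Sm} contains a sharpness example for its own class of coefficients. Our theorem shows that this gain is not reduced by corners, glancing rays or diffraction.

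At boundaries without corners, coefficients of finite regularity occur in the work of Sabl\'e-Tougeron \cite{ST}, Leichtnam \cite{Le} and Xu \cite{Xu} on nonlinear problems. For defect measures and the Dirichlet condition, again without corners, see G\'erard and Leichtnam \cite{GL}, Burq \cite{Bu}, and Burq, Dehman and Le Rousseau \cite{BDL}, who reach $C^1$ metrics. Theorem~\ref{thm:C1} is a counterpart of the support theorem of \cite{BDL} which admits corners and Neumann conditions.

Sections \ref{sec:calc} and \ref{sec:spaces} set up a semiclassical b-calculus with rough symbols and compare it with $\WF^{1,s}$. In Section~\ref{sec:ell} we attach to an approximate solution a positive measure on $\Sigma$, with a quantitative error. Section~\ref{sec:bich} derives the existence of bicharacteristics in a closed set from two local conditions. The estimates that verify these conditions are proved in Sections \ref{sec:hyp} and \ref{sec:diff}. The theorems follow in Section~\ref{sec:prop}, and Section~\ref{sec:sharp} contains the examples.

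The use of b-operators on the form domain and the shape of the commutant come from \cite{V}, and the use of measures is modelled on \cite{GL,Bu,BDL}. The principal new step is Section~\ref{sec:diff}. In \cite{V}, property (iii) is obtained by quoting the Melrose--Sj\"ostrand theorem, which is not available for our metrics. We prove it by one argument for both boundary conditions. As in \cite{V}, property (iii) concerns hypersurfaces only.

\section{Rough symbols in the b-calculus}\label{sec:calc}

Until Section~\ref{sec:prop} we only assume $g\in C^1$, except in Section~\ref{sec:spaces}. Take coordinates $z=(x,y)\in\Omega=[0,\infty)^k\times\RR^{n-k}$ centered at a given point $z_0$. The fibre variables are $\xi=(\xi_1,\dots,\xi_k,\zeta)$ on $T^*X$ and $\eta=(\sigma,\zeta)$ on $\Tb$, and $\pi$ is given by $\sigma_j=x_j\xi_j$.

Put $G^{ij}=|\det g|^{1/2}g^{ij}$. We replace $G$ by $\chi G+(1-\chi)G(z_0)$, where $\chi$ is a cutoff to a small neighborhood of $z_0$; in the product case we cut off only in the variables of $M$. Then $G$ is uniformly nondegenerate on $\Omega$, and $(G^{ij})_{i,j\le k}$ is uniformly positive. In local computations $p=\sum G^{ij}\xi_i\xi_j$. This changes $H_p|_\Sigma$ by a positive factor only.

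Let $\cD\subset H^1(\Omega)$ be defined by the Dirichlet conditions, and let $\cD^*$ be its antidual. With $\|\cdot\|$ the norm of $L^2(\Omega,dz)$, put
\[
\Xi_0=1,\quad \Xi_j=hD_{z_j},\quad \xi_0=1,\qquad \|v\|_1^2=\sum_{j=0}^n\|\Xi_jv\|^2,\qquad P_h=h^2P.
\]
The dual norm is $\|\cdot\|_{-1}$. Let $\omega$ be a concave modulus of continuity with $\nabla G\in C^\omega$ and $\omega(h)\ge h$ on $[0,1]$. Under \eqref{eq:hyp} we take $\omega(h)=h^\alpha$.

Let $V_j=x_j\pa_{x_j}$ for $j\le k$ and $V_j=\pa_{z_j}$ for $j>k$, and let $\Phi_\theta=\exp(\sum\theta_jV_j)$. Fix a real even $\chi_0\in C_c^\infty(\RR^n)$ equal to $1$ near $0$, and define
\begin{gather*}
T_Kv(z)=\int K(z,\theta)\chi_0(h\theta)\,v(\Phi_{h\theta}z)\,d\theta,\\
\Op(a)=\Op_h(a)=T_{\check a},\qquad \check a(z,\theta)=(2\pi)^{-n}\int e^{-i\theta\cdot\eta}a(z,\eta)\,d\eta.
\end{gather*}
In the variables $(\log x,y)$ this is the usual properly supported quantization. Symbols may depend on $h$, but are supported in a fixed compact subset of $\Omega\times\RR^n$. With $N_0$ large, depending only on $n$, let
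\[
|a|_0=\max_{|I|\le N_0}\sup_\eta\|\pa_\eta^Ia(\cdot,\eta)\|_{C^\omega},\qquad |a|_1=|a|_0+|\nabla_{z,\eta}a|_0 .
\]
We write $\{a,b\}=\sum(\pa_{\eta_j}a\,V_jb-V_ja\,\pa_{\eta_j}b)$.

\begin{lemma}\label{lem:calc}
Let $A$ be $\Op(a)$ or $\Op(\bar a)^*$, and let $B$ be $\Op(b)$ or $\Op(\bar b)^*$. On $L^2$,
\begin{gather}
\|\Op(a)\|\le C\sup|a|+C\omega(h^{1/2})|a|_0,\label{eq:sup}\\
A=\Op(a)+O(\omega(h)|a|_0),\qquad AB=\Op(ab)+O(\omega(h)|a|_0|b|_0),\label{eq:prod}\\
\tfrac ih[A,B]=\Op(\{a,b\})+O(\omega(h)|a|_1|b|_1),\label{eq:comm}\\
\tfrac hiV_j\Op(a)=\Op(\eta_ja)+O(h|a|_1),\qquad \Op(a)\tfrac hiV_j=\Op(\eta_ja)+O(h|a|_1).\label{eq:V}
\end{gather}
The remainders in \eqref{eq:prod} are also $O(h|a|_1)$ and $O(h|a|_1|b|_1)$. In \eqref{eq:prod} and \eqref{eq:comm}, one factor may be multiplication by a function as regular as $G$. As maps $\cD\to L^2$,
\begin{equation}\label{eq:Dcomm}
\tfrac ih[\Xi_j,A]=\Op(\pa_{z_j}a)+1_{j\le k}\Op(\pa_{\eta_j}a)\Xi_j+O(\omega(h)|a|_1),\qquad 1\le j\le n.
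\end{equation}
\end{lemma}

\begin{proof}
Minkowski's inequality gives $\|T_K\|\le C\int\sup_z|K|\,d\theta$. The amplitudes of $\Op(a)\Op(b)$ and $\Op(\bar a)^*$ are
\[
\int\check a(z,\theta')\check b(\Phi_{h\theta'}z,\theta-\theta')\,d\theta',\qquad e^{h(\theta_1+\dots+\theta_k)}\check a(\Phi_{h\theta}z,\theta),
\]
the first up to an error $O(h^2|a|_0|b|_0)$ caused by the cutoffs. Since $\omega(h|\theta|)\le(1+|\theta|)\omega(h)$, setting $h=0$ in these expressions gives \eqref{eq:prod}. One more term of the Taylor expansion gives
\begin{align*}
\Op(a)\Op(b)&=\Op(ab)+\tfrac hi\textstyle\sum\Op(\pa_{\eta_j}a\,V_jb)+O(h\omega(h)|a|_1|b|_1),\\
\Op(\bar a)^*&=\Op(a)+h\Op(a')+O(h\omega(h)|a|_1),
\end{align*}
where $a'$ is a combination of the $V_j\pa_{\eta_j}a$ and $\pa_{\eta_j}a$. By the argument for \eqref{eq:prod}, $[\Op(a'),B]=O(\omega(h)|a|_1|b|_1)$. This proves \eqref{eq:comm} and the $O(h)$ bounds. A multiplication operator corresponds to an amplitude $F(z)\delta(\theta)$ and is treated in the same way.

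Integration by parts in $\theta$ gives \eqref{eq:V}. For \eqref{eq:Dcomm}, use the exact formula
\[
\tfrac ih[\Xi_j,T_K]=T_{\pa_{z_j}K}+1_{j\le k}\,T_{iK(e^{h\theta_j}-1)/h}\,\Xi_j
\]
and $i\theta_j\check a=(\pa_{\eta_j}a)\check{\ }$.

Finally, multiplication by $(x_1\cdots x_k)^{1/2}$ identifies $L^2(\Omega)$ with $L^2(\RR^n)$ in the variables $(\log x,y)$. It turns $\Op(a)$ into the standard quantization of $a$, up to $O(h|a|_0)$. Mollifying $a$ in these variables at scale $h^{1/2}$ changes the operator by $O(\omega(h^{1/2})|a|_0)$. The mollified symbol satisfies $h^{|I|/2}|\pa^Ia^\sharp|\le C\omega(h^{1/2})|a|_0$ for $0<|I|\le N_0$. The Calder\'on--Vaillancourt theorem bounds its quantization by $C\sum_{|I|\le N_0}h^{|I|/2}\sup|\pa^Ia^\sharp|$, see \cite[Chapter 4]{Z}. This gives \eqref{eq:sup}.
\end{proof}

The operators $A$ preserve $\cD$, because pull-back by $\Phi_\theta$ does. By \eqref{eq:Dcomm} and duality, \eqref{eq:sup} and \eqref{eq:prod} also hold for the norms $\|\cdot\|_{\pm1}$, with $|\cdot|_1$ in place of $|\cdot|_0$.

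For a symbol $a(x,y,\zeta)$ we denote by $\op(a)$ its quantization in $y$ alone. Lemma~\ref{lem:calc} with $k=0$ applies to it for each $x$. The product formula in \eqref{eq:prod} also holds for $\Op(a)\op(b)$, with the same proof.

\begin{lemma}\label{lem:P}
For real $a$ there are real symbols $a_{ij}$, $0\le i,j\le n$, supported in $\supp a$, with $|a_{ij}|_0\le C|a|_1$ and $\sum a_{ij}\xi_i\xi_j=H_pa$, such that for $v,w\in\cD$
\[
\tfrac ih\langle[P_h,\Op(a)]v,w\rangle=\sum\langle\Op(a_{ij})\Xi_iv,\Xi_jw\rangle+O(\omega(h)|a|_1)\|v\|_1\|w\|_1 .
\]
In particular $\|[P_h,\Op(a)]v\|_{-1}\le Ch|a|_1\|v\|_1$.
\end{lemma}

\begin{proof}
With $A=\Op(a)$, the left side is the sum over $i,j\ge1$ of
\[
\langle G^{ij}\tfrac ih[\Xi_j,A]v,\Xi_iw\rangle+\langle\tfrac ih[G^{ij},A]\Xi_jv,\Xi_iw\rangle+\langle G^{ij}\Xi_jv,\tfrac ih[\Xi_i,A^*]w\rangle .
\]
Apply Lemma~\ref{lem:calc}. The symbol on the right of \eqref{eq:Dcomm} is $\pa_{z_j}(a\circ\pi)$, so the outer terms give $\pa_\xi p\cdot\pa_z(a\circ\pi)$. The middle term gives $-\pa_zp\cdot\pa_\xi(a\circ\pi)$.
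\end{proof}

\section{Function spaces and microlocalization}\label{sec:spaces}

Here we assume \eqref{eq:hyp} with $r$ finite, and all symbols are smooth and independent of $h$. After the identification with $L^2(\RR^n)$ used above, $\Op(a)$ is a standard semiclassical operator whose symbol expansion is supported in $\supp a$. In particular, products of operators with disjoint symbol supports are $O(h^\infty)$ as b-smoothing operators.

For $m<0$, let $\cD^m_{\rm loc}$ consist of the distributions that are locally of the form $u_1+Au_2$, with $u_j\in\cD$ and $A\in\Psi_{\rm b}^{-m}$. Put $\cD^0_{\rm loc}=\cD_{\rm loc}$. If $u\in\cD^m_{\rm loc}$ has compact support, then $u$ and $D_{z_j}u$ correspond to elements of $H^m(\RR^n)$. By \eqref{eq:zyg}, $G$ corresponds to an element of $C^r_*(\RR^n)$, and so it multiplies $H^m$ when $|m|<r$. Hence $Pu$ is defined for $-r<m\le0$. It has the analogous form with $\cD^*$ in place of $\cD$, and $\WF^{-1,s}(Pu)$ is defined by the condition $APu\in\cD^*$, $A\in\Psi^s_{\rm b}$.

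We use the following facts from \cite[Section 3]{V}. Let $\mathcal B$ be a bounded subset of the class $\Psi^s_{\rm bc}$ of b-operators with not necessarily classical symbols, with kernels supported in a fixed compact set.
\begin{itemize}
\item If $s=0$, then $\mathcal B$ is uniformly bounded on $\cD$ and $\cD^*$.
\item If the operator wave front set of the family $\mathcal B$ is disjoint from $\WF^{1,s}(u)$, then $\mathcal Bu$ is bounded in $\cD$. The same holds for $\WF^{-1,s}$ and $\cD^*$.
\item $\WF^{1,\infty}(u)$ is the closure of $\bigcup_s\WF^{1,s}(u)$.
\end{itemize}
Mixing the two boundary conditions requires no change, since b-operators preserve vanishing on each hypersurface separately.

Write $F\in\cL_s$ if $h^{-s-1}F(h)$ is square integrable with respect to $dh/h$ near $h=0$.

\begin{lemma}\label{lem:square}
Let $a\in C_c^\infty(\Omega\times(\RR^n\setminus0))$, and let $u\in\cD^m_{\rm loc}$, $-r<m\le 0$, have compact support.
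\begin{enumerate}
\item[(a)] If $\supp a\cap\WF^{1,s}(u)=\emptyset$, then $\|\Op(a)u\|_1\in\cL_s$.
\item[(b)] If $\supp a\cap\WF^{-1,s+1}(Pu)=\emptyset$, then $h^{-1}\|\Op(a)P_hu\|_{-1}\in\cL_s$.
\item[(c)] If $a\ge0$, $a(q)>0$ and $\|\Op(a)u\|_1\in\cL_s$, then $q\notin\WF^{1,s}(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $\cD$ and $\cD^*$ carry their ordinary norms, so $h\|v\|_{\cD}\le\|v\|_1$ and $h\|f\|_{-1}\le\|f\|_{\cD^*}$. Note that $\Op_h(a)=\Op_1(a(z,h\eta))$. The finite sums $\sum_j\pm h_j^{-s}\Op_{h_j}(a)$, with $h_j=2^{-j}h_0$ and $h_0\in[\frac12,1]$, form a bounded subset of $\Psi^s_{\rm bc}$ with wave front set in the cone over $\supp a$. Averaging over the signs and integrating in $h_0$, we obtain in case (a)
\begin{equation}\label{eq:sq}
\int_0^1h^{-2s}\|\Op_h(a)u\|_{\cD}^2\,\frac{dh}h<\infty .
\end{equation}
Since $\eta\ne0$ on $\supp a$, we have $\Op(a)=h\sum V_j\Op(a_j)+h\Op(a_0)+O(h^\infty)$ with $\supp a_j\subset\supp a$. So \eqref{eq:sq} for the $a_j$ controls the $L^2$ part of $\|\cdot\|_1$, and (a) follows. The analogue of \eqref{eq:sq} in $\cD^*$ gives (b).

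For (c), the operator $A=\int_0^1h^{-s}\Op_h(a)\,dh/h$ belongs to $\Psi^s_{\rm b}$ and is elliptic at $q$. Choose $\tilde a=1$ near $\supp a$, supported in $\eta\neq0$. For $f\in\cD^*$,
\[
|\langle f,\Op_h(a)u\rangle|\le\|\Op_h(\tilde a)f\|_{\cD^*}\|\Op_h(a)u\|_{\cD}+O(h^\infty)\|f\|_{\cD^*}.
\]
The sign averaging argument with $s=0$ gives $\int\|\Op_h(\tilde a)f\|^2_{\cD^*}dh/h\le C\|f\|^2_{\cD^*}$. By the Cauchy--Schwarz inequality the truncated integrals defining $Au$ are bounded in $\cD$. Hence $Au\in\cD$.
\end{proof}

The next lemma is the source of the restriction $s\le m+r-1$.

\begin{lemma}\label{lem:tail}
Let $a,b\in C_c^\infty$ with $b=1$ near $\supp a$. If $u\in\cD^m_{\rm loc}$ has compact support and $-r<m<0$, then
\[
h^{-1}\|\Op(a)P_h(1-\Op(b))u\|_{-1}\in\cL_{m+r-1}.
\]
In the product case this also holds for $m=0$, provided that the dual variable $\tau$ of $t$ does not vanish on $\supp b$.
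\end{lemma}

\begin{proof}
Commute the two derivatives in the form $P_h$ through $\Op(a)^*$ and $\Op(b)$, using the exact formula in the proof of Lemma~\ref{lem:calc}. The quantity to be estimated is then bounded by a sum of terms $\|AG^{ij}Bf\|$, where $f$ is $u$ or $D_{z_j}u$. Here $A=T_K$ has symbol expansion supported in $\supp a$. The expansion of $B$ vanishes near $\supp a$ and is constant for large $\eta$.

We claim that $\|AGB\|=O(h^r)$ on $L^2$. By \eqref{eq:zyg} we may replace $G$ by $G_h$. The amplitude of $AG_h$ is $K(z,\theta)G_h(\Phi_{h\theta}z)$, so Taylor's formula gives
\[
AG_h=\sum_{|I|<J}\frac{h^{|I|}}{I!}(V^IG_h)\,T_{\theta^IK}+O(h^Jh^{r-J}).
\]
Each $T_{\theta^IK}B$ is $O(h^\infty)$, which proves the claim.

Let $f=\sum f_j$ be a Littlewood--Paley decomposition on $\RR^n$. If $2^jh$ is large, then, apart from smoothing errors, only frequencies of $G$ of size $2^j$ contribute to $AGBf_j$. That part of $G$ is $O(2^{-jr})$. Thus
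\[
\|AGBf\|\le C\sum_j\min(h^r,2^{-jr})\|f_j\|+O(h^\infty).
\]
The sequence $2^{jm}\|f_j\|$ is square summable. Since $-r<m<0$, Schur's test for the kernel $\min((2^jh)^{-m},(2^jh)^{-m-r})$ proves the first assertion.

In the product case choose $\phi\in C_c^\infty(\RR\setminus0)$ with $\phi(\tau)=1$ near $\supp b$. As $\phi(hD_t)$ commutes with $P_h$, replacing $u$ by $\phi(hD_t)u$ causes an error $O(h^\infty)$. The claim now gives the bound $Ch^r\|\phi(hD_t)u\|_{H^1}$, which is in $\cL_{r-1}$ by Plancherel's theorem.
\end{proof}

\section{Approximate defect measures and the elliptic set}\label{sec:ell}

For $v\in\cD$ put $\cN(v)=\|v\|_1+h^{-1}\|P_hv\|_{-1}$. Let
\[
\rho=\omega(h^{1/2})^{c_1},\qquad \ep=\omega(\rho),
\]
where $c_1\in(0,\frac12)$ is small and depends only on $n$. Then $\ep\to0$ as $h\to0$, and $\ep\ge\max(\rho,\omega(h^{1/2}),h^{1/3})$ for small $h$. Under \eqref{eq:hyp}, $\ep$ is a positive power of $h$.

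\begin{lemma}\label{lem:measure}
Fix a compact set $\mathcal K\subset\Omega\times(\RR^n\setminus0)$. For small $h$ and each $v$ with $\cN(v)\le1$ there is a positive measure $\mu$, of mass at most $C$ and supported in a fixed compact subset of $\Sigma$, such that
\begin{equation}\label{eq:mu}
\re\langle\Op(a)\Xi_iv,\Xi_jv\rangle=\int a\,\xi_i\xi_j\,d\mu+O(\ep|a|_0),\qquad0\le i,j\le n,
\end{equation}
for all real $a$ supported in $\mathcal K$.
\end{lemma}

\begin{proof}
Take $O(\rho^{-2n})$ real cutoffs $\chi_l$, supported in balls of radius $\rho$ about points $q_l=(z_l,\eta_l)\in\mathcal K$, with $\pa^I\chi_l=O(\rho^{-|I|})$. We arrange that $\sum\chi_l^2\le1$, with equality on $\mathcal K$. Put $v_l=\Op(\chi_l)v$ and $n_l=\|v_l\|_1$. All remainders from Section~\ref{sec:calc} that occur below are $O(\omega(h^{1/2})\rho^{-C})$, even after summation in $l$, with $C$ depending only on $n$. We choose $c_1$ so that they are $O(\rho^{n+2})$.

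Lemma~\ref{lem:calc} gives $\sum n_l^2\le C$ and
\[
\langle\Op(a)\Xi_iv,\Xi_jv\rangle=\sum_l\langle\Op(a)\Xi_iv_l,\Xi_jv_l\rangle+O(\rho^{n+2}|a|_0).
\]
Apply \eqref{eq:sup} to $a-a(q_l)$, cut off to the ball of radius $2\rho$ about $q_l$. This shows that
\begin{equation}\label{eq:cells}
\langle\Op(a)\Xi_iv,\Xi_jv\rangle=\sum_la(q_l)\langle\Xi_iv_l,\Xi_jv_l\rangle+O(\ep|a|_0).
\end{equation}
We discard the $l$ with $n_l<\rho^{n+1}$, which contribute $O(\rho^2|a|_0)$.

For the other $l$ the remainders are $O(\rho n_l)$. The same argument with \eqref{eq:V} gives $\|(\frac hiV_j-\eta_{l,j})v_l\|\le C\rho n_l$, and Lemma~\ref{lem:P} gives $\|P_hv_l\|_{-1}\le C\rho n_l$. Since $v_l$ is supported in $|z-z_l|\le\rho$, we may freeze coefficients:
\begin{equation}\label{eq:freeze}
\begin{gathered}
\|(hD_y-\zeta_l)v_l\|+\sum_{j=1}^k\|(x_{l,j}\Xi_j-\sigma_{l,j})v_l\|\le C\rho n_l,\\
\Big|\sum G^{ij}(z_l)\langle\Xi_jv_l,\Xi_iv_l\rangle\Big|\le C\rho n_l^2 .
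\end{gathered}
\end{equation}
Consider the nonnegative matrix $\Gamma=(\re\langle\Xi_iv_l,\Xi_jv_l\rangle)_{0\le i,j\le k}$ and the quadratic form $Q(Y)=p(z_l,Y_1,\dots,Y_k,Y_0\zeta_l)$ on $\RR^{1+k}$. By \eqref{eq:freeze}, $\tr\Gamma$ is comparable to $n_l^2$, and $\lambda=\tr(Q\Gamma)/\tr\Gamma$ is $O(\rho)$.

We now use a rank one decomposition familiar from quadratic optimization, cf.\ \cite{SZ}. The real symmetric matrix $\Gamma^{1/2}(Q-\lambda)\Gamma^{1/2}$ has trace zero. It therefore has zero diagonal in some orthonormal basis: choose a unit vector on which its quadratic form vanishes, and use induction. Applying $\Gamma^{1/2}$ to this basis gives vectors $Y$ with
\[
\Gamma=\sum YY^T,\qquad Q(Y)=\lambda|Y|^2 .
\]
As $Q$ is uniformly positive on $\{Y_0=0\}$, we have $|Y|\le C|Y_0|$ for small $h$. Let $\mu_l$ have mass $Y_0^2$ at $(z_l,Y_1/Y_0,\dots,Y_k/Y_0,\zeta_l)$ for each $Y\ne0$. On its support $\xi$ is bounded and $p=O(\rho)$. By \eqref{eq:freeze}, for $0\le i,j\le n$,
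\begin{gather*}
\int\xi_i\xi_j\,d\mu_l=\re\langle\Xi_iv_l,\Xi_jv_l\rangle+O(\rho n_l^2),\qquad
\int|\pi(z,\xi)-q_l|^2d\mu_l\le C\rho^2n_l^2 .
\end{gather*}
Together with \eqref{eq:cells} and the Cauchy--Schwarz inequality, this proves \eqref{eq:mu} for $\sum\mu_l$.

Since $|\eta_l|$ is bounded below, the atoms in a small fixed neighborhood of $\xi=0$ have total mass $O(\rho^2)$, and we remove them. At the other atoms $|\pa_\xi p|$ is bounded below. They can therefore be moved onto $\Sigma$ by an $O(\rho)$ change of $\xi$, which preserves \eqref{eq:mu}.
\end{proof}

For real $a$ supported in $\mathcal K$ we deduce
\begin{gather}
\|\Op(a)v\|_1^2=\int a^2(1+|\xi|^2)\,d\mu+O(\ep|a|_1^2),\label{eq:norm}\\
\Big|\int a\,H_pa\,d\mu\Big|\le h^{-1}\|\Op(a)P_hv\|_{-1}\|\Op(a)v\|_1+C\ep|a|_1^2 .\label{eq:transport}
\end{gather}
For the second estimate, take real parts in Lemma~\ref{lem:P} with $w=\Op(a)v$, and note that $\langle P_hw,w\rangle$ is real. The first estimate contains what we need on the elliptic set.

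\begin{cor}\label{cor:ell}
If $b\in C_c^\infty$ is supported away from $\dot\Sigma$ and from the zero section, then $\|\Op(b)v\|_1\le C\ep^{1/2}\cN(v)$.
\end{cor}

\section{Bicharacteristics}\label{sec:bich}

Since $H_p$ is merely continuous, we do not quote Lebeau's analysis of bicharacteristics. We construct them by the ``proximal aiming'' method for differential inclusions, see \cite[Chapter 4]{CLSW}. Condition (A) below is a version of the exterior normal condition familiar from the work of Bony and H\"ormander.

\begin{prop}\label{prop:geom}
Let $O\subset\Tb\setminus o$ be open, and let $W\subset\dot\Sigma\cap O$ be closed in $O$. Assume:
\begin{enumerate}
\item[(A)] If $\psi$ is smooth and real and $\psi|_W$ has a local minimum at $q$, then $H_p\psi$ is neither everywhere positive nor everywhere negative on $\hat\pi^{-1}(q)$.
\item[(B)] Every $q\in W\cap\cG_d$ is in the closure of $W\cap\{xH_px>0\}$, and in the closure of $W\cap\{xH_px<0\}$.
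\end{enumerate}
Then $W$ is a union of generalized broken bicharacteristics that are maximally extended in $\dot\Sigma\cap O$. The same is true of the closure in $O$ of any union of such sets.
\end{prop}

\begin{proof}
For $q\in\dot\Sigma$ let $\cF(q)$ be the convex hull of the vectors $\pi_*H_p(\tilde q)$, $\tilde q\in\hat\pi^{-1}(q)$. As $\hat\pi$ is proper, $\cF$ is locally bounded and has closed graph. Call a locally Lipschitz curve in $\dot\Sigma$ a \emph{trajectory} if $\dot\gamma\in\cF(\gamma)$ almost everywhere. Equivalently, its difference quotients near any $t_0$ are arbitrarily close to the convex set $\cF(\gamma(t_0))$. Uniform limits of trajectories are trajectories.

A trajectory satisfies (i) of Definition~\ref{def:gbb}, since $\cF$ is a single vector on $\cG$. It also satisfies (ii). Indeed, after a linear change of the $y$ variables, $G^{ij}=0$ for $i\le k<j$ at the base point of $\gamma(t_0)\in\cH$. Then $H_p\sum\sigma_j=2\sum_{i,j\le k}G^{ij}\xi_i\xi_j>0$ on $\hat\pi^{-1}\gamma(t_0)$. So $\sum\sigma_j$ is strictly increasing along $\gamma$ near $t_0$, while it vanishes on $\dot\Sigma$ over the face.

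\emph{Trajectories in $W$.} Work in coordinates near $p_0\in W$, and fix a step $\Delta>0$. Given $p_i\in\RR^{2n}$, let $q_i$ be a nearest point of $W$. Condition (A) for $\psi(q)=|q-p_i|^2$ provides $Y_i\in\cF(q_i)$ with $(p_i-q_i)\cdot Y_i\le0$. Put $p_{i+1}=p_i+\Delta Y_i$. Then
\[
\operatorname{dist}(p_{i+1},W)^2\le|p_{i+1}-q_i|^2\le\operatorname{dist}(p_i,W)^2+C\Delta^2 .
\]
On a short fixed time interval these polygons stay within $O(\Delta^{1/2})$ of $W$. As $\Delta\to0$, a subsequence converges to a curve in $W$. It is a trajectory, by the criterion on difference quotients. Concatenating, we can continue a trajectory in $W$ as long as it stays in a compact subset of $O$.

\emph{Trajectories near $\cG_d$.} Each point of $\cG_d$ has a compact neighborhood $U$ meeting no other face, over which $H_p^2x\ge c>0$ on $\Sigma$. Then $U\cap\cG_d$ is compact. Along a trajectory in $U$ we have $\ddot x\ge c$ wherever $x>0$. Hence $x$ cannot be positive between two of its zeros. If there is more than one zero, the zeros thus form an interval, which by (ii) is spent in $\cG_d$. If there is at most one zero, then
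\begin{equation}\label{eq:convex}
x(\gamma(t))-ct^2/2\quad\text{is convex},
\end{equation}
since $\dot x$ can only jump upwards at a zero. Property \eqref{eq:convex} passes to uniform limits, and it implies that $x\circ\gamma$ has at most one zero.

\emph{Property (iii).} Let $q\in W\cap\cG_d$. By (B) there are points of $W$ tending to $q$ at which $x>0$ and $H_px>0$. Forward trajectories in $W$ from these points satisfy $x\ge ct^2/2$ while they remain in $U$. A limit is a trajectory in $W$ from $q$ which lies over the interior for $0<t\le t_1$. Here $t_1>0$ is uniform for $q$ in a compact subset of $W\cap\cG_d$.

Now fix $q_0\in O$. Choose $T>0$ so that trajectories starting near $q_0$ stay in a fixed compact subset of $O$ for $|t|\le T$. Let $K_j\subset\cG_d$ be increasing compact sets whose relative interiors exhaust $\cG_d$. From a point of $W$ near $q_0$, construct $\gamma_j:[0,T]\to W$ as follows: follow any trajectory in $W$ until it meets $K_j$, then use the segment just described, and repeat. This takes finitely many steps, and $\gamma_j$ meets $K_j$ finitely often. For each $U$ and all large $j$, \eqref{eq:convex} therefore holds on the intervals that $\gamma_j$ spends in $U$. So a uniform limit of the $\gamma_j$ satisfies (iii). Negative times are treated with the opposite signs in (A) and (B), and properties (i)--(iii) are preserved by concatenation.

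The time $T$ does not depend on $W$. By \eqref{eq:convex}, uniform limits of trajectories satisfying (iii) also satisfy (iii). Thus a bicharacteristic segment within the set exists through every point of the closure of a union of sets $W$ as well.

Finally, Zorn's lemma gives a bicharacteristic through a given point that is maximal within the set. If it could be extended in $\dot\Sigma\cap O$, its endpoint would belong to the set, which is closed in $O$. We could then append a further segment, a contradiction.
\end{proof}

\begin{rem}\label{rem:MS}
For smooth $g$, conditions (i) and (ii) are those of \cite{V}, in the form given in \cite[Lemma 2.1]{V2}. In place of (iii), \cite{V} requires the Melrose--Sj\"ostrand condition \cite[Definition 24.3.7]{H}: the lifted curve is tangent to $H_p$ at $\cG_d$, and to the gliding field at the other glancing points of a hypersurface. At $\cG_d$ this is equivalent to (iii).

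At the other points it is automatic. In normal coordinates $p=\xi_1^2-R_0(y,\zeta)-xR_1$, and along $\gamma$ we have $|\dot R_0|\le Cx$ and $|\dot x|\le2|\xi_1|$. At such a point $\gamma(0)$ we have $R_0=0$ and $R_1\le0$. So $S(t)=\sup_{[0,t]}|\xi_1|$ satisfies $S^2\le Ct^2S+o(t)S$. Thus $\xi_1=o(t)$, which with (i) is the required tangency.
\end{rem}

\section{Hyperbolic and glancing points}\label{sec:hyp}

Fix $q_0\in\dot\Sigma$, and take $\mathcal K$ in Lemma~\ref{lem:measure} to be a neighborhood of $q_0$. We say that an open set $Z\subset\Tb$ \emph{controls} $q_0$ if there is $\vartheta>0$ with the following property. For every neighborhood $U$ of $q_0$ there are $b,e,e'\in C_c^\infty(U)$, with $b\ge0$, $b(q_0)>0$ and $\supp e\subset Z$, such that for small $h$ and all $v\in\cD$,
\begin{equation}\label{eq:control}
\|\Op(b)v\|_1\le C\big(\|\Op(e)v\|_1+h^{-1}\|\Op(e')P_hv\|_{-1}+\ep^{\vartheta}\cN(v)\big).
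\end{equation}

Put $\delta=\ep^{c_2}$. In this section and the next, exponents in bounds of the form $\delta^{-C}$ depend only on $n$, and a term $O(\ep\delta^{-C})$ is called \emph{negligible}. Only finitely many such exponents occur. We choose $c_2>0$ so that all negligible terms are $O(\ep^{1/2})$.

\begin{lemma}\label{lem:escape}
Let $\psi=\psi_h$ be real functions on a neighborhood $U_0$ of $q_0$, with $|\chi\psi|_1=O(\delta^{-C})$ for $\chi\in C_c^\infty(U_0)$. Then $Z$ controls $q_0$ if the following hold.
\begin{enumerate}
\item[(a)] $\psi(q)\to0$, uniformly in $h$, as $q\to q_0$ in $\dot\Sigma$.
\item[(b)] For each $\lambda>0$, the sets $\dot\Sigma\cap\{\psi\le-\lambda\}$ lie in a compact subset of $Z$ independent of $h$.
\item[(c)] For one choice of sign there are $c>0$ and sets $S=S_h\subset\Sigma$ such that on $\hat\pi^{-1}(U_0)$ we have $\pm H_p\psi\ge0$ everywhere and $\pm H_p\psi\ge c$ off $S$. Moreover $\mu(S)\le C\ep^c$ for the measures of Lemma~\ref{lem:measure}.
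\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\cN(v)=1$. Let $\Theta(t)=e^{-1/t}$ for $t>0$ and $\Theta(t)=0$ for $t\le0$, so that $\Theta'\ge\Theta$ for $t\le1$. For small $\lambda>0$ put
\[
\phi=\psi+|q-q_0|^2,\qquad a=\chi\,\Theta(\lambda-\phi),
\]
where $0\le\chi\le1$, $\chi=1$ on $|q-q_0|^2\le2\lambda$, and $\chi$ is supported in $|q-q_0|^2<3\lambda$. We take $\lambda$ so small that $\supp\chi\subset U\cap U_0\cap\mathcal K$, and that on $\hat\pi^{-1}(\supp\chi)$ we have $\lambda-\phi\le1$ and $|H_p|q-q_0|^2|\le c/2$.

Where $d\chi\ne0$ and $\Theta(\lambda-\phi)\ne0$, we have $\psi\le-\lambda$. By (b) there is $e\in C_c^\infty(U\cap Z)$, independent of $h$, equal to $1$ at all such points of $\dot\Sigma$. Hence, on $\Sigma$,
\[
\mp aH_pa=\chi^2\Theta\Theta'\,(\pm H_p\phi)\mp\Theta^2\chi H_p\chi\ \ge\ \tfrac c2a^2-C1_S-Ce^2 .
\]
Choose $e'\in C_c^\infty(U)$ equal to $1$ on $\supp\chi$. Since $|a|\le1$, the estimates \eqref{eq:sup} and \eqref{eq:prod} on $\cD^*$ give
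\[
h^{-1}\|\Op(a)P_hv\|_{-1}\le Ch^{-1}\|\Op(e')P_hv\|_{-1}+C\ep^{1/2}.
\]
Integrate the preceding pointwise inequality against $\mu$, and use \eqref{eq:transport} and \eqref{eq:norm}. After absorbing a small multiple of $\int a^2d\mu$, we get
\[
\int a^2d\mu\le C\big(\|\Op(e)v\|_1^2+h^{-2}\|\Op(e')P_hv\|_{-1}^2+\ep^{1/2}+\ep^c\big).
\]
By (a), $a$ is bounded below on a fixed neighborhood of $q_0$ in $\dot\Sigma$. So we can choose $b$ with $b\le Ca$ on $\dot\Sigma$. Now \eqref{eq:norm} gives \eqref{eq:control} with $\vartheta=\min(1/4,c/2)$.
\end{proof}

Taking $\psi$ independent of $h$ and $S=\emptyset$, and using that $\hat\pi$ is proper, we obtain a single statement for $\cH$ and $\cG$ in every codimension.

\begin{prop}\label{prop:hyp}
Let $\psi$ be smooth and real with $\psi(q_0)=0$. If $H_p\psi$ is everywhere positive or everywhere negative on $\hat\pi^{-1}(q_0)$, then $\{\psi<0\}$ controls $q_0$.
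\end{prop}

\section{Diffractive points}\label{sec:diff}

Now let $q_0\in\cG_d$, so $k=1$. Completing the square, write
\[
p=G^{11}(\nu^2-R),\qquad \nu=\xi_1+\mathbf c(z)\cdot\zeta,\qquad R=\sum R^{ij}(z)\zeta_i\zeta_j .
\]
The function $\kappa=\pa_xR+\{\mathbf c\cdot\zeta,R\}$ depends only on $(z,\zeta)$. On $\Sigma$, the vector field $H=(G^{11})^{-1}H_p$ satisfies
\begin{equation}\label{eq:flow}
Hx=2\nu,\qquad H\nu=\kappa,\qquad HR=2\nu\kappa .
\end{equation}
Thus $R(q_0)=0$ and $\kappa_0=\kappa(q_0)>0$. Put $\Lambda=(R^2+\delta^2)^{1/2}$.

The natural escape function is $\nu$, but it is not a function on $\Tb$. We will replace it by a function on $\Tb$ that works where $\nu^2\ge\delta$. The first task is to show that the remaining region carries little mass.

\begin{lemma}\label{lem:noncon}
There are a neighborhood $U_0$ of $q_0$ and $\beta>0$ such that the measures of Lemma~\ref{lem:measure} satisfy
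\[
\mu\big(\hat\pi^{-1}(U_0)\cap\{\nu^2\le\delta\}\big)\le C\delta^{2\beta}.
\]
\end{lemma}

\begin{proof}
Let $\cN(v)\le1$. We write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(dy)$. Error terms are measured in $L^2(\Omega)$ for functions of $z$, and in $L^1(dx)$ for functions of $x$.

Fix smooth real cutoffs $\chi,\chi_1$ in $(x,y,\zeta)$, with $\chi=1$ near $q_0$ and $\chi_1=1$ near $\supp\chi$. By \eqref{eq:sup} we can take $\supp\chi_1$ so small that $\|\op(\chi_1(\kappa-\kappa_0))\|\le\kappa_0/2$ for small $h$. Define
\[
\mathcal C(x)=\re\op(\chi_1\mathbf c\cdot\zeta),\qquad\cR(x)=\re\op(\chi_1R),\qquad\nabla=\pa_x+\tfrac ih\mathcal C .
\]
The first two operators are bounded and self-adjoint on $L^2(dy)$. So $\nabla$ obeys the Leibniz rule for $(\cdot,\cdot)$.

\emph{Step 1: a first order system.} Let $N=hD_x+\mathbf c\cdot hD_y$. Test $P_hv$ against $w/G^{11}$, $w\in\cD$, and use the Riesz representation theorem. This gives
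\[
\langle Nv,Nw\rangle-\sum\langle R^{ij}hD_{y_j}v,hD_{y_i}w\rangle=h\langle F,Nw\rangle+h\langle F',w\rangle+h\langle F'',hD_yw\rangle,
\]
with $F,F',F''$ bounded in $L^2$. So $\tilde v=Nv-hF$ satisfies
\[
hD_x\tilde v+hD_y\cdot(\mathbf c\,\tilde v)=\sum hD_{y_i}R^{ij}hD_{y_j}v+h(F'+hD_y\cdot F'').
\]
In particular $\tilde v$ is an $H^1$ function of $x$ with values in $H^{-1}(dy)$. In the Neumann case $w|_{x=0}$ is arbitrary, so $\tilde v|_{x=0}=0$.

Put $v_0=\op(\chi)v$ and $v_1=\op(\chi)\tilde v$. These are $H^1$ functions of $x$ with values in $L^2(dy)$ and with bounded support. One of them vanishes at $x=0$. By \eqref{eq:V} and the $O(h)$ form of \eqref{eq:prod},
\[
\nabla v_0=\tfrac ihv_1+F_0,\qquad\nabla v_1=\tfrac ih\cR v_0+F_1,\qquad\|F_0\|+\|F_1\|\le C .
\]

\emph{Step 2: weights.} For $0\le\lambda\le1$ let $w_j^\lambda=\op(\chi_1\Lambda^{-\lambda})v_j$. A symbol applied to $v_j$ may be changed off $\supp\chi$ at negligible cost. Since $\{R,\Lambda\}=0$, formula \eqref{eq:comm} gives
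\begin{equation}\label{eq:system}
\begin{gathered}
\nabla w_0^\lambda=\tfrac ihw_1^\lambda+e_0^\lambda,\qquad\nabla w_1^\lambda=\tfrac ih\cR w_0^\lambda+e_1^\lambda,\\
e_j^\lambda=\op(\chi_1\Lambda^{-\lambda})F_j-\lambda\op(\chi_1\kappa R\Lambda^{-\lambda-2})v_j+\text{negligible}.
\end{gathered}
\end{equation}
Consequently
\begin{equation}\label{eq:virial}
h\,\pa_x\im(w_0^\lambda,w_1^\lambda)=|w_1^\lambda|^2-(\cR w_0^\lambda,w_0^\lambda)+O(h\delta^{-C}).
\end{equation}
For either boundary condition $(w_0^\lambda,w_1^\lambda)$ vanishes at $x=0$. Integration therefore gives $\|w_1^\lambda\|^2=\langle\cR w_0^\lambda,w_0^\lambda\rangle$ up to a negligible term.

Let $0<\beta\le\frac14$, and omit the superscript when $\lambda=\beta$. The constants below are independent of $\beta$. The symbols $\chi_1R\Lambda^{-4\beta}$ and $\chi_1R\Lambda^{-1}$ are uniformly bounded, so \eqref{eq:sup} yields
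\begin{equation}\label{eq:equi}
\|w_1^{2\beta}\|\le C,\qquad\|w_1^{\beta+1/2}\|^2\le C\|w_0\|^2+C .
\end{equation}

\emph{Step 3: the energy.} Consider the following functions of $x$:
\[
\cM=|w_0|^2,\qquad\cV=\im(w_0,w_1),\qquad\cE=|w_1|^2+(\cR w_0,w_0).
\]
When $\cE$ is differentiated using \eqref{eq:system}, the terms of order $h^{-1}$ cancel:
\[
\cE'=([\nabla,\cR]w_0,w_0)+2\re(e_0,\cR w_0)+2\re(e_1,w_1).
\]
The symbol of $[\nabla,\cR]$ is $\kappa$ on $\supp\chi$. By the choice of $\chi_1$, the first term is at least $\frac12\kappa_0\cM$, up to a negligible error. Again up to negligible errors,
\begin{align*}
(e_0,\cR w_0)&=(F_0,\op(\chi_1R\Lambda^{-2\beta})v_0)-\beta\,(\op(\chi_1\kappa R^2\Lambda^{-2})w_0,w_0),\\
(e_1,w_1)&=(F_1,w_1^{2\beta})-\beta\,(\op(\chi_1\kappa R\Lambda^{-1})w_1^{\beta+1/2},w_1^{\beta+1/2}).
\end{align*}
All symbols displayed here are uniformly bounded. By \eqref{eq:sup} and \eqref{eq:equi},
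\begin{equation}\label{eq:energy}
\cE'\ge\tfrac12\kappa_0\cM-\mathfrak e,\qquad\int|\mathfrak e|\,dx\le C\beta\|w_0\|^2+C .
\end{equation}

\emph{Step 4: the boundary layer.} For the Neumann condition $\cE(0)$ has no sign, so we cut off the Rellich type inequality \eqref{eq:energy} at the Airy scale. Let
\[
f=\tanh(x/\ell),\qquad\ell=Kh^{2/3},\qquad K^3=4/\kappa_0 .
\]
Then $0\le f\le1$, $0<f'\le1/\ell$ and $f''=-2ff'/\ell$. The function $f\cE+hf'\cV$ vanishes at $x=0$. By \eqref{eq:virial}, $\cE+h\cV'=2|w_1|^2+O(h\delta^{-C})$. Integrating $(f\cE+hf'\cV)'$, we find
\[
\int\big(f\cE'+2f'|w_1|^2+hf''\cV\big)\,dx=O(h^{1/3}\delta^{-C}).
\]
Moreover
\[
|hf''\cV|\le f'|w_1|^2+h^2\ell^{-2}f^2f'\cM\le f'|w_1|^2+\tfrac14\kappa_0f\cM .
\]
With \eqref{eq:energy} this gives
\begin{equation}\label{eq:layer}
\int\big(f'|w_1|^2+\tfrac14\kappa_0f\cM\big)\,dx\le C\beta\|w_0\|^2+C .
\end{equation}

The left side controls $\|w_0\|^2$. To see this, let $\varphi=\ell^2ff'$. Then $\varphi(0)=0$, $0\le\varphi\le\ell$, and $\varphi'=(1-3f^2)(1-f^2)\ge1-4f$. By \eqref{eq:system}, $\cM'=2\cV/h+2\re(e_0,w_0)$. Also
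\[
2h^{-1}\varphi|\cV|\le2K^{3/2}(f')^{1/2}|w_1|\,f|w_0|\le K^3f'|w_1|^2+f\cM .
\]
The identity $\int(\varphi\cM)'dx=0$ therefore yields
\[
\|w_0\|^2\le\int\big(K^3f'|w_1|^2+5f\cM\big)\,dx+O(h^{2/3}\delta^{-C}).
\]
By \eqref{eq:layer}, $\|w_0\|^2\le C\beta\|w_0\|^2+C$. Fixing $\beta$ small, we conclude that $\|w_0\|\le C$.

Finally, let $\chi_2\in C_c^\infty(\mathcal K)$ be real, supported where $\chi=1$, and equal to $1$ on a neighborhood $U_0$ of $q_0$. Then $\Op(\chi_2\Lambda^{-\beta})v-\Op(\chi_2)w_0$ is negligible. By \eqref{eq:prod} and \eqref{eq:mu},
\[
\int\chi_2^2\Lambda^{-2\beta}d\mu\le C.
\]
On $\Sigma\cap\{\nu^2\le\delta\}$ we have $\Lambda\le\sqrt2\,\delta$, and the lemma follows.
\end{proof}

Note that $x\nu=\sigma+x\,\mathbf c\cdot\zeta$ is a function on $\Tb$. On $\dot\Sigma$ it has the sign of $xH_px$.

\begin{prop}\label{prop:diff}
Each of the sets $\{x\nu<0\}$ and $\{x\nu>0\}$ controls $q_0\in\cG_d$.
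\end{prop}

\begin{proof}
Shrink $U_0$ so that $\kappa_0/2\le\kappa\le2\kappa_0$ there, and let $c_0=1/\kappa_0$. We apply Lemma~\ref{lem:escape} to $\psi$ and to $-\psi$, where
\[
\psi=\frac{x\nu}{x+c_0\Lambda},\qquad S=\hat\pi^{-1}(U_0)\cap\{\nu^2\le\delta\}.
\]
The denominator is at least $c_0\delta$, which gives the required symbol bounds. On $\Sigma$ we have $R=\nu^2\le\Lambda$. Hence $|\psi|\le|\nu|=R^{1/2}$ and $|\psi|\le\frac12(x/c_0)^{1/2}$. The first inequality gives (a). Together they show that $|\psi|\ge\lambda$ implies $|x\nu|\ge4c_0\lambda^3$, which gives (b).

By \eqref{eq:flow}, $H\Lambda=2\kappa\nu^3/\Lambda$ on $\Sigma$. Therefore
\begin{align*}
(x+c_0\Lambda)^2H\psi&=\kappa x^2+2c_0\nu^2\Lambda+c_0\kappa x(\Lambda-2\nu^4/\Lambda)\\
&\ge\kappa x^2+2c_0\nu^2\Lambda-c_0\kappa x\nu^2\ \ge\ \tfrac12\kappa x^2+c_0\nu^2\Lambda,
\end{align*}
where the last step uses $c_0\kappa\le2$. Thus $H\psi\ge0$. Off $S$ we have $\nu^2\ge\Lambda/\sqrt2$, so $H\psi$ is bounded below by a positive constant independent of $h$. With Lemma~\ref{lem:noncon} this proves (c).
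\end{proof}

\section{Propagation of singularities}\label{sec:prop}

\begin{thm}\label{thm:main}
Let $g$ be a Lorentzian metric with timelike faces satisfying \eqref{eq:hyp}. Let $u\in\cD^m_{\rm loc}$ with $-r<m\le0$, and let $s\le m+r-1$. If $m=0$ and $s=r-1<\infty$, assume that we are in the product case. Then
\[
W=\WF^{1,s}(u)\setminus\WF^{-1,s+1}(Pu)
\]
is contained in $\dot\Sigma$. It is a union of generalized broken bicharacteristics that are maximally extended in $\dot\Sigma\setminus\WF^{-1,s+1}(Pu)$.
\end{thm}

\begin{proof}
First let $s$ be finite. We may then take $r$ finite, and we may assume $s>m$. Fix $q_0\notin\WF^{-1,s+1}(Pu)$, and cut off $u$ to a small neighborhood of the base point of $q_0$. We claim:
\begin{equation}\label{eq:claim}
\begin{gathered}
\text{if $Z$ controls $q_0\in\dot\Sigma$ and $Z\cap\WF^{1,s}(u)$ is empty near $q_0$,}\\
\text{then $q_0\notin\WF^{1,s}(u)$.}
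\end{gathered}
\end{equation}

Suppose that $q_0\notin\WF^{1,s'}(u)$ for some $s'<s$; this is true for $s'=m$. Choose smooth cutoffs $\chi,\chi'$ on $\Tb\setminus o$, with $\chi=1$ on a neighborhood $U$ of $q_0$ and $\chi'=1$ near $\supp\chi$. We take $\supp\chi'$ disjoint from $\WF^{1,s'}(u)$, from $\WF^{-1,s+1}(Pu)$, and from $Z\cap\WF^{1,s}(u)$. In the product case $\tau\ne0$ on $\dot\Sigma$, so we may also require $\tau\ne0$ on $\supp\chi'$. For $v=\Op(\chi)u$ we have, modulo $O(h^\infty)$,
\[
P_hv=\Op(\chi)P_hu+[P_h,\Op(\chi)]\Op(\chi')u-\Op(\chi)P_h(1-\Op(\chi'))u .
\]
By Lemmas \ref{lem:P}, \ref{lem:square} and \ref{lem:tail}, $\cN(v)\in\cL_{s'}$. (When $m=0$ and an order less than $r-1$ is wanted, we apply Lemma~\ref{lem:tail} with a small negative $m$.)

Take $b,e,e'$ as in \eqref{eq:control}. Then $\Op(e)v=\Op(e)u+O(h^\infty)$, and
\[
\Op(e')P_hv=\Op(e')P_hu-\Op(e')P_h(1-\Op(\chi))u .
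\]
By the same lemmas, the first two terms on the right of \eqref{eq:control} belong to $\cL_s$. Moreover $\ep^\vartheta=h^{\vartheta'}$, with $\vartheta'>0$ independent of $U$ and $s'$. Since $\Op(b)v=\Op(b)u+O(h^\infty)$, Lemma~\ref{lem:square}(c) gives $q_0\notin\WF^{1,s''}(u)$ for $s''=\min(s,s'+\vartheta')$. Finitely many repetitions prove \eqref{eq:claim}.

If $q_0\notin\dot\Sigma$, the same iteration applies with Corollary~\ref{cor:ell} in place of \eqref{eq:control}. It uses only $\cN(v)\in\cL_{s'}$ with $s'<s$, so no condition on $\tau$ is needed. Thus $W\subset\dot\Sigma$.

By \eqref{eq:claim}, Propositions \ref{prop:hyp} and \ref{prop:diff} give conditions (A) and (B) of Proposition~\ref{prop:geom}, with $O$ the complement of $\WF^{-1,s+1}(Pu)$. This proves the theorem for finite $s$.

For $s=r=\infty$, let $O$ be the complement of $\WF^{-1,\infty}(Pu)$. The sets $\WF^{1,s'}(u)\cap O$, $s'<\infty$, satisfy (A) and (B), and $W$ is the closure in $O$ of their union. The last assertion of Proposition~\ref{prop:geom} completes the proof.
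\end{proof}

For the endpoint $r=1$, consider sequences $h_j\to0$ and $u_j\in\cD_{\rm loc}$, with all norms taken at $h=h_j$. The \emph{concentration set} of $(u_j)$ is the complement in $\Tb\setminus o$ of the set of $q$ for which $\|\Op_{h_j}(a)u_j\|_1\to0$ for some $a\in C_c^\infty$ with $a(q)\ne0$. For locally bounded sequences it is independent of the chart, by invariance of the principal symbol.

\begin{thm}\label{thm:C1}
Let $g$ be a $C^1$ Lorentzian metric with timelike faces. Suppose that $\|\chi u_j\|_1=O(1)$ and $\|\chi P_{h_j}u_j\|_{-1}=o(h_j)$ for all $\chi\in C_c^\infty(X)$. Then the concentration set of $(u_j)$ is contained in $\dot\Sigma$ and is a union of maximally extended generalized broken bicharacteristics.
\end{thm}

\begin{proof}
Let $v=\chi u_j$, with $\chi=1$ near the base point of $q_0$. Then $\cN(v)=O(1)$. For small $U$ we have $h_j^{-1}\|\Op(e')P_{h_j}v\|_{-1}\to0$, since $[P_{h_j},\chi]u_j$ is supported away from the projection of $U$. If $\supp e$ is disjoint from the concentration set, then $\|\Op(e)v\|_1\to0$, by a partition of unity and \eqref{eq:prod}. As $\ep\to0$, estimate \eqref{eq:control} gives the analogue of \eqref{eq:claim} without iteration. Corollary~\ref{cor:ell} and Propositions \ref{prop:hyp}, \ref{prop:diff} and \ref{prop:geom} now apply as before.
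\end{proof}

\section{Optimality of the range}\label{sec:sharp}

The limitations in Theorem~\ref{thm:main} are present even without a boundary.

\begin{thm}\label{thm:sharp}
Let $X=\RR^3$.
\begin{enumerate}
\item[(a)] For each $r\in[1,\infty)$ there are a $C^r$ product metric and $u\in H^1_{\rm loc}$ with $Pu=0$ such that, for every $s>r-1$, some bicharacteristic meets both $\WF^{1,s}(u)$ and its complement.
\item[(b)] For each non-integer $r>1$ there are a $C^r$ Lorentzian metric and such a solution for which this happens with $s=r-1$.
\end{enumerate}
In both cases the bicharacteristic is the only one through each of its points, so $\WF^{1,s}(u)$ is not a union of maximally extended bicharacteristics.
\end{thm}

\begin{proof}
We use metrics $-dt^2+dx^2+\varrho(t,x)^2dy^2$ and solutions independent of $y$. The dual variable of $y$ is conserved. Where it vanishes, the bicharacteristics are uniquely determined, and they run along the lines $x\pm t=\text{const}$.

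(a) Let $\varrho=e^{2\varphi(x)}$, where $V=\varphi'$ belongs to the Banach space $\mathcal B$ of real $C^{r-1}$ functions supported in $[0,1]$. In terms of $U_\pm=e^\varphi(u_t\mp u_x)$, the wave equation is equivalent to
\[
(\pa_t\pm\pa_x)U_\pm=\pm VU_\mp .
\]
This system generates a unitary group $S_V(t)$ on $L^2(\RR)^2$. Fix $0\le\chi\in C_c^\infty(-2,-1)$ with $\chi(-3/2)>0$. For $F\in L^2(-2,-1)$ put
\[
I_\lambda(V,F)=\langle S_V(4)(F,0),(0,e^{-i\lambda x}\chi)\rangle .
\]
We claim that, for $s>r-1$ and $C>0$, the closed set of $(V,F)$ with $|I_\lambda|\le C\lambda^{-s}$ for all $\lambda\ge1$ has empty interior.

Otherwise, by linearity in $F$, we have $|I_\lambda(V,F)|\le C'\lambda^{-s}\|F\|$ for all $F$ and all $V$ near some $V_0$. Take $r-1<s'<s$ and
\[
V_\lambda=V_0+\lambda^{-s'}\chi(x-2)\cos2\lambda x,\qquad F_\lambda=e^{i\lambda x}\chi .
\]
Then $V_\lambda\to V_0$ in $\mathcal B$ as $\lambda\to\infty$. On the data $(F_\lambda,0)$ and $(0,e^{-i\lambda x}\chi)$, both $S_{V_0}(t)$ and $S_{V_\lambda}(t)$ differ from $S_0(t)$ by $o(1)$, uniformly for $|t|\le4$. Indeed, the first Duhamel iterate tends to zero by the Riemann--Lebesgue lemma, and Gronwall's inequality then bounds the whole difference. Duhamel's formula for $S_{V_\lambda}(4)-S_{V_0}(4)$ now gives
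\[
\lambda^{s'}|I_\lambda(V_\lambda,F_\lambda)-I_\lambda(V_0,F_\lambda)|\to\frac12\int_0^4\!\!\int\chi(x-2)\chi(x-t)\chi(x+t-4)\,dx\,dt>0 .
\]
This contradicts $s'<s$ and proves the claim.

By Baire's theorem there is a pair $(V,F)$ with $\chi U_-(4,\cdot)\notin H^s$ for every $s>r-1$. In $x<0$, $U_-$ is a function of $x+t$. So $\WF^{1,s}(u)$ contains a multiple of $dx+dt$ at a point with $t=4$ and $-2\le x\le-1$. The bicharacteristic through this point reaches $t=0$ at some $x\in[2,3]$. Near there $du=0$, by finite speed of propagation.

(b) Put $z_1=t-x$ and $z_2=t+x$. Choose a real compactly supported $E\in C^r(\RR)\setminus H^r(\RR)$, for instance a cut off Weierstrass function, and a real nonzero $\chi\in C_c^\infty(\RR)$. Let
\[
u=z_1+z_2+E(z_1)\chi(z_2),
\]
with $E$ so small that $\pa_2u\ge1/2$. The wave equation reads
\[
(\pa_2u)\,\pa_1\varrho+(\pa_1u)\,\pa_2\varrho+2(\pa_1\pa_2u)\,\varrho=0 .
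\]
We solve it for $\varrho$, with $\varrho=1$ for large negative $z_1$. This is a transport equation with evolution variable $z_1$. Its coefficients are $C^{r-1}$ functions of $z_1$ with values in smooth functions of $z_2$ with bounded derivatives. Integration along characteristics gives a positive solution $\varrho\in C^r$.

The set $\WF^{1,r-1}(u)$ is nonempty, consists of multiples of $dz_1$, and lies over $\{z_2\in\supp\chi\}$. Along the corresponding bicharacteristics $z_2$ takes all real values.
\end{proof}

Applying to the solution in (a) an elliptic convolution operator in $t$ of order $-m$, with kernel supported near $0$, shows likewise that the bound $s\le m+r-1$ cannot be improved for $-r<m<0$.

\end{document}
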